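\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsubsection}
\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pg}[1]{\par\medskip\refstepcounter{subsubsection}\noindent\textbf{\thesubsubsection.\ #1}\ }
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\F}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bc}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\bs}{\backslash}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}

\title{Weighted relative characters in the Guo--Jacquet trace formula}
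\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=GL(p+q)$ and $H=GL(p)\times GL(q)$ over a number field, with $p\geq q$. We compute the contribution to the Guo--Jacquet trace formula of every cuspidal datum in which the trivial character of $GL(1)$ occurs at most $p-q+1$ times. The other cuspidal representations may have any multiplicity, so the continuous and residual spectra both take part. When no symplectic representation is repeated, the answer is a finite sum of convergent integrals of relative characters weighted by Arthur's operators $\Mc_L$. This extends a theorem of Chaudouard, who treated the data $1\boxplus\sigma$ for $p=q+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The automorphic spectrum of $GL(p+q)/GL(p)\times GL(q)$}

\pg{} Let $F$ be a number field and $\A$ its ring of adeles. Fix $p\geq q\geq0$, put $n=p+q$ and $m=p-q$, and let $H=GL(p)\times GL(q)$ sit block diagonally in $G=GL(n)$. For a Schwartz function $f$ on $G(\A)$ and a cuspidal datum $\chi$, let $K_{\chi,f}$ be the $\chi$-component of the kernel $\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)$. The functions
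\[
x\mapsto\int_{[H]}K_{\chi,f}(x,y)\,dy,\qquad [H]=H(F)\bs H(\A),
\]
are the components of the theta series of $G/H$. Jacquet \cite{Ja} asked for their spectral decomposition. Friedberg and Jacquet \cite{FJ} determined the cuspidal part, which is zero if $m>0$ and $n>1$. Chaudouard \cite{C1} treated the case $m=1$, $\chi=1\boxplus\sigma$ with $\sigma$ cuspidal on $GL(n-1)$, and he computed the corresponding term of the Guo--Jacquet trace formula. We generalize both of his results.

\pg{Tempered data.} All discrete automorphic representations are normalized to be trivial on the central subgroup $\R_+^\times$. A cuspidal datum is then a multiset $\chi=\tau_1\boxplus\dots\boxplus\tau_s$ of cuspidal representations of general linear groups. Let $t(\chi)$ be the number of $\tau_j$ equal to the trivial character of $GL(1)$. We call $\chi$ \emph{$H$-tempered} if
\[
t(\chi)\leq m+1 .
\]
A cuspidal $\tau$ is \emph{symplectic} if $L(s,\tau,\wedge^2)$ has a pole at $s=1$. By \cite{MW89}, every discrete representation is a Speh representation $\tau[d]$, with cuspidal datum $d$ copies of $\tau$. We say that it has \emph{symplectic type} if $\tau$ is symplectic.

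A discrete datum is a pair $(M,\pi)$, where $M=\prod_{i=1}^kGL(n_i)$ is the Levi factor of a standard parabolic subgroup $P$ and $\pi=\pi_1\otimes\dots\otimes\pi_k$ is discrete. Let $\Pi(\chi)$ be a set of representatives, up to permutation of the factors, of the discrete data above $\chi$. It is finite. Let $W_\pi\subset\mathfrak S_k$ be the stabilizer of $\pi$. We write $I_P(\la)$ for the induced representation, $\Bc_\pi$ for an orthonormal $K$-basis of its space, and $E(x,\varphi,\la)$ for the Eisenstein series. The parameter $\la=(\la_1,\dots,\la_k)$ stands for the character $\prod_i|\det_i|^{\la_i}$.

\pg{Intertwining periods.}\label{S:inv} Let $\Inv(\pi)$ be the set of involutions $\xi$ of $\{1,\dots,k\}$, the identity included, such that:
\begin{itemize}
\item $\pi_{\xi(i)}\simeq\pi_i^\vee$ for all $i$;
\item if $m>0$, exactly one fixed point $i$ has $\pi_i$ equal to the trivial representation of $GL(m)$;
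\item at all other fixed points, $\pi_i$ has symplectic type.
\end{itemize}
Let $L_\xi\supset M$ be the Levi subgroup whose blocks are the orbits of $\xi$. Put $\bb_\xi=\ag_M^{L_\xi,*}=\{\la:\la_{\xi(i)}=-\la_i\}$.

For each parabolic subgroup $S\in\Pc(L_\xi)$ we define in \S\ref{S:JS} an intertwining period $J_S(\varphi,\la)$. It is induced from regularized linear periods on the blocks of $L_\xi$. On the imaginary axis it has at most simple poles, along the hyperplanes $\la_i=\la_{\xi(i)}$ for which $i\neq\xi(i)$ and $\pi_i$ has symplectic type.

Call $\la$ \emph{regular} if its means (with weights $n_i$) over any two disjoint non-empty sets of indices are different. Fix a regular $\varepsilon\in\ag_M^{G,*}$. Under an integral sign, a polar factor $(\la_i-\la_j)^{-1}$ of $J_S$ is always read as the boundary value
\[
\lim_{s\to0^+}\big(\la_i-\la_j+s(\varepsilon_i-\varepsilon_j)\big)^{-1}.
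\]
If $R\in\F(M)$ and $L_\xi\subset M_R$, let $S(\xi,R)$ be the unique $S\in\Pc(L_\xi)$ contained in $R$ such that $\varepsilon$ is positive on $\Delta_S^{R,\vee}$. Measures are fixed in \S\ref{S:meas}.

\begin{theorem}\label{thm:A}
If $\chi$ is $H$-tempered, then
\[
\int_{[H]}K_{\chi,f}(x,y)\,dy=\sum_{(M,\pi)\in\Pi(\chi)}\frac1{|W_\pi|}\sum_{\xi\in\Inv(\pi)}\int_{i\bb_\xi}\sum_{\varphi\in\Bc_\pi}E(x,I_P(\la,f)\varphi,\la)\,\overline{J_{S(\xi,G)}(\varphi,\la)}\,d\la .
\]
\end{theorem}

\subsection{Spectral contributions to the Guo--Jacquet trace formula}

\pg{The distributions $J_\chi$.} Let $\eta$ be a character of $F^\times\R_+^\times\bs\A^\times$, viewed on $G(\A)$ through the determinant. Put $[H]^1=A_G^\infty H(F)\bs H(\A)$. Chaudouard and Li \cite{CL} integrate a modified kernel to obtain distributions $J^T_\chi(\eta,f)$. They show that these are exponential polynomials in the truncation parameter $T$ \cite[proposition 3.5.3.2]{CL}. The constant terms $J_\chi(\eta,f)$ form the spectral side of the Guo--Jacquet trace formula.

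We need only one further property \cite[th\'eor\`eme 3.3.3.1]{CL}. As $T$ tends to infinity in the positive chamber, away from the walls,
\begin{equation}\label{eq:CL}
J_\chi^T(\eta,f)=\int_{[H]^1}\int_{[H]}(\Lambda^TK_{\chi,f})(x,y)\,\eta(x)\,dy\,dx+o(1).
\end{equation}
Here $\Lambda^T$ is their relative truncation operator (\S\ref{S:trunc}), applied in $x$. An explicit formula for $J_\chi$ is known when $\chi$ is a single cuspidal representation and in the case of \cite{C1}. The general case is left open in \cite{CL}.

\pg{Weighted relative characters.} For $\xi'\in\Inv(\pi\otimes\eta)$ and $S\in\Pc(L_{\xi'})$, put $J_S^\eta(\varphi,\la)=J_S(\eta\varphi,\la)$. Let $L(\xi,\xi')$ be the smallest Levi subgroup containing $L_\xi$ and $L_{\xi'}$. For any $L\supset M$, Arthur's weight operator is
\[
\Mc_L(P,\la)=\lim_{\nu\to0}\sum_{R\in\Pc(L)}\frac{M_{P_R|P}(\la)^{-1}M_{P_R|P}(\la+\nu)}{\theta_R(\nu)},\qquad\nu\in i\ag_L^{G,*},
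\]
where $P_R$ is any element of $\Pc(M)$ contained in $R$.

\begin{theorem}\label{thm:B}
Suppose that $\chi$ and $\chi\otimes\eta$ are $H$-tempered and that neither contains a symplectic representation twice. Then the restriction $J_\xi$ of $J_S$ to $i\bb_\xi$ is smooth and independent of $S\in\Pc(L_\xi)$, and likewise for $J^\eta_{\xi'}$. Moreover
\[
J_\chi(\eta,f)=\sum_{(M,\pi)\in\Pi(\chi)}\frac1{|W_\pi|}\sum_{\xi,\xi'}\int_{i(\bb_\xi\cap\bb_{\xi'})}\sum_{\varphi\in\Bc_\pi}J^\eta_{\xi'}\big(\Mc_{L(\xi,\xi')}(P,\la)I_P(\la,f)\varphi,\la\big)\,\overline{J_\xi(\varphi,\la)}\,d\la ,
\]
where $\xi\in\Inv(\pi)$ and $\xi'\in\Inv(\pi\otimes\eta)$. Each sum over $\varphi$ converges absolutely and defines a Schwartz function of $\la$.
\end{theorem}

The formula has the shape of Arthur's fine spectral expansion \cite{Ar82}, with a pair of involutions in place of a Weyl group element. In the following special case there is a single term. Taking $m=r=1$ gives the formula of \cite{C1}.

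\begin{corollary}\label{cor}
Let $\sigma_1,\dots,\sigma_r$ be distinct symplectic cuspidal representations whose degrees add up to $2q$. Let $\pi=1_{GL(m)}\otimes\sigma_1\otimes\dots\otimes\sigma_r$ and let $\chi$ be its cuspidal datum. Then
\[
J_\chi(1,f)=\sum_{\varphi\in\Bc_\pi}J_P\big(\Mc_M(P,0)I_P(0,f)\varphi\big)\,\overline{J_P(\varphi)},
\]
where $J_P=J_P(\cdot,0)$ is the convergent integral \eqref{eq:closed}. If $m\geq1$, then $J_P\neq0$.
\end{corollary}

\pg{Repeated symplectic representations.} In this case the intertwining periods can have poles on the imaginary axis (compare \cite{MOY}), and the terms of Theorem \ref{thm:B} need not make sense. We separate the poles by shifting the two spectral parameters against each other.

By the Dixmier--Malliavin theorem, $f$ is a finite sum of functions $f_1*f_2^*$, where $f_2^*(g)=\overline{f_2(g^{-1})}$. For $R\in\F(M)$ and regular $\nu\in i\ag_M^{G,*}$, put
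\begin{equation}\label{eq:JR}
\Jc_{R,\pi}(\nu)=\sum_{L(\xi,\xi')=M_R}\int\sum_{\varphi\in\Bc_\pi}J^\eta_{S(\xi',R)}\big(I_P(\la+\nu,f_1)\varphi,\la+\nu\big)\,\overline{J_{S(\xi,R)}\big(I_P(\la,f_2)\varphi,\la\big)}\,d\la .
\end{equation}
The integral is over those $\la\in i\bb_\xi$ with $\la+\nu^R\in i\bb_{\xi'}$, where $\nu^R$ is the component of $\nu$ in $i\ag_M^{R,*}$. This is an affine space parallel to $i(\bb_\xi\cap\bb_{\xi'})$. The polar hyperplanes of the integrand on it are distinct, so the boundary value exists (\S\ref{S:conv}).

\begin{theorem}\label{thm:C}
If $\chi$ and $\chi\otimes\eta$ are $H$-tempered, the limits below, taken over regular $\nu$, exist, and
\[
J_\chi(\eta,f_1*f_2^*)=\sum_{(M,\pi)\in\Pi(\chi)}\frac1{|W_\pi|}\,\lim_{\nu\to0}\sum_{R\in\F(M)}\frac{\Jc_{R,\pi}(\nu)}{\theta_R(\nu)} .
\]
\end{theorem}

\pg{Scope and earlier work.} We do not obtain the fine expansion for every $\chi$. If $t(\chi)\geq m+2$, truncated periods can grow exponentially in $T$, and our method, which stays on the imaginary axis, does not apply. We also do not treat inner forms of $G$.

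The route to Theorem \ref{thm:A} is the one taken for Galois periods by Jacquet--Lapid--Rogawski \cite{JLR}, Lapid \cite{La06} and Chaudouard \cite{C2}. From these works we take the regularization of periods, the use of Bernstein's principle to show that most regularized periods vanish, and the bounds for Eisenstein series. The use of mirabolic Eisenstein series in Lemma \ref{lem:speh} follows Yamana's approach to Galois periods of residual representations \cite{Ya}. Its local step is the method of derivatives of \cite{Ma}.

Truncated linear periods of Eisenstein series induced from cusp forms on a maximal Levi subgroup are computed in \cite{MOY}, using the truncation of \cite{Zy}. Related periods beyond the cuspidal spectrum are studied in \cite{Bo,Li,LX}.

\subsection{Organization of the article}

\pg{} After the notation of \S\ref{ss:not}, we prove formal identities for truncated periods in \S\ref{ss:form} and three vanishing lemmas in \S\ref{ss:van}. Truncated periods of discrete Eisenstein series are computed in \S\ref{ss:eis}. Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B} are proved, in this order, in \S\S\ref{ss:A}, \ref{ss:C} and \ref{ss:B}.

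\section{A spectral expansion}

\subsection{Notation}\label{ss:not}

\pg{Groups and measures.}\label{S:meas} Let $B$ be the upper triangular Borel subgroup, $W$ the group of permutation matrices, $K$ the standard maximal compact subgroup and $K_H=K\cap H(\A)$. Parabolic and Levi subgroups contain the diagonal torus. We use Arthur's notation $\Pc(M)$, $\F(M)$, $\ag_Q^R$, $H_Q$, $\Delta_Q^R$, $\tau_Q^R$, $\hat\tau_Q^R$, $\theta_Q^R$, $\Gamma_Q^R$ from \cite{Ar81} (where the last is written $\Gamma'$), and $\epsilon_Q^R=(-1)^{\dim\ag_Q^R}$.

Let $w\in W$ be such that $wQw^{-1}$ is standard. The \emph{type} of $Q$ is the composition of $n$ attached to $wQw^{-1}$. For $T\in\ag_0^G$ we put $T_Q=w^{-1}(T_{wQw^{-1}})$, and $T_Q^R=T_Q-T_R$ for $R\supset Q$.

As in \cite{C1}, the cocharacter lattice of $A_Q$ has covolume $1$ in $\ag_Q\simeq A_Q^\infty$, and $\ag_Q^R$ has the quotient measure. For a rational subspace $V\subset\ag_M^*$, the lattice $2\pi i(V\cap X^*(A_M))$ has covolume $1$ in $iV$. Then $\ag_Q^R$ and $i\ag_Q^{R,*}$ carry dual measures. Unipotent adelic quotients have volume $1$. Periods and Petersson products use the resulting quotient measures.

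\pg{Eisenstein series.} Let $\Tc$ be the space of smooth functions of uniform moderate growth on $[G]^1=A_G^\infty G(F)\bs G(\A)$, with its usual inductive limit topology. The series $E(\varphi,\la)\in\Tc$ and the intertwining operators are continuous in the smooth vector $\varphi$, meromorphic in $\la$, and holomorphic on $i\ag_M^{G,*}$ \cite{La08}. For $K$-finite $\varphi$, the series $E(\varphi,\la)$ is an iterated residue of cuspidal Eisenstein series \cite{MW89}. A parameter is \emph{generic} if it avoids a suitable countable union of proper analytic subsets.

For $S\in\F(M)$, choose $P'\in\Pc(M)$ inside $S$ and put
\[
E^S(g,\varphi,\la)=\sum_{\delta\in P'(F)\bs S(F)}\big(M_{P'|P}(\la)\varphi\big)_\la(\delta g),
\]
continued meromorphically. This does not depend on $P'$.

We use the following description of the constant term along $Q$, for generic $\la$. It combines the general formula of \cite{BL} with the exponents of residual forms \cite{MW89}; see also \cite[\S3]{C2}.
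\begin{itemize}
\item[(E)] $E_Q(\varphi,\la)$ is a finite sum of $A_Q^\infty$-eigenfunctions, indexed by representatives $w$ of $W^{M_Q}\bs W/W^M$. Their exponents are $\rho_Q+(w\la+w\beta_w)_Q$, with $\beta_w$ real and independent of $\la$. For each $R\supset Q$, the vector $(w\beta_w)_R$ is a non-positive combination of $\Delta_R$, and it is zero only if $wMw^{-1}\subset M_R$. If $wMw^{-1}\subset M_Q$, then $\beta_w=0$ and the term is $g\mapsto E^S(wg,\varphi,\la)$ with $S=w^{-1}Qw$. For cuspidal $\pi$ these are the only terms.
\end{itemize}

\pg{Bounds.} Fix $(M,\pi)$ and a level. By \cite[Theorem 3.9.2.1]{C2}, which extends results of Lapid, there are $N,l>0$ with the following property. For each $r$ there are $c>0$ and a continuous seminorm such that
\begin{equation}\label{eq:bound}
\sum_{\varphi\in\Bc_\pi}|E(x,I_P(\la,f)\varphi,\la)|^2\leq\|x\|^N\|f\|^2(1+\|\la\|)^{-r}\quad\text{for }\|\Re\la\|<c(1+\|\Im\la\|)^{-l}.
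\end{equation}
If $A(\cdot,\la)$ is a family of continuous linear forms on the induced space, put
\[
A[f](\la)=\big(A(I_P(\la,f)\varphi,\la)\big)_{\varphi\in\Bc_\pi}.
\]
Apply \eqref{eq:bound} to the derivatives of $f$, and use Sobolev's lemma in $x$ and Cauchy's formula in $\la$. It follows that for every continuous linear form $\ell$ on $\Tc$,
\begin{equation}\label{eq:schw}
(\ell\circ E)[f]\ \text{ is a Schwartz function }i\ag_M^{G,*}\to\ell^2(\Bc_\pi).
\end{equation}
We write $(\cdot\,|\,\cdot)$ for the scalar product of $\ell^2(\Bc_\pi)$. For $f=f_1*f_2^*$ and imaginary $\la$ we have
\begin{equation}\label{eq:basis}
\sum_{\varphi\in\Bc_\pi}A'(I_P(\la,f)\varphi,\la)\overline{A(\varphi,\la)}=\big(A'[f_1](\la)\,\big|\,A[f_2](\la)\big),
\end{equation}
and the left side converges absolutely \cite[\S2.8]{BCZ}.

\subsection{Truncated periods}\label{ss:form}

\pg{Modular characters.} In \S\S\ref{ss:form} and \ref{ss:van} we do not assume $p\geq q$, because the results will be applied to the blocks of Levi subgroups.

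Let $\F_H$ be the set of parabolic subgroups of $G$ containing $B\cap H$. A superscript $H$ denotes intersection with $H$. An element $Q\in\F_H$ is determined by a sequence of pairs $(p_i,q_i)$ with sum $(p,q)$, and $M_Q^H=\prod_iGL(p_i)\times GL(q_i)$. Put $m_i=p_i-q_i$. On $M_Q^H(\A)$ we have
\begin{equation}\label{eq:mod}
\delta_Q^{1/2}\delta_{Q^H}^{-1}=\prod_i\Big|\frac{\det h_i^+}{\det h_i^-}\Big|^{s_i},\qquad s_i=\frac12\Big(\sum_{j<i}m_j-\sum_{j>i}m_j\Big).
\end{equation}
The exponent $\mu_Q$ of this character on $A_Q^\infty$ is given by
\begin{equation}\label{eq:mu}
\pr{\mu_Q}{X}=-\frac12\sum_{i<j}m_im_j(X_i-X_j).
\end{equation}

\pg{The truncation operator.}\label{S:trunc} For $R\in\F_H$ put
\[
\Lambda^{T,R}\phi(x)=\sum_{Q\in\F_H,\ Q\subset R}\epsilon_Q^R\sum_{\delta\in Q^H(F)\bs R^H(F)}\hat\tau_Q^R\big(H_Q(\delta x)-T_Q\big)\,\phi_Q(\delta x).
\]
Then $\Lambda^T=\Lambda^{T,G}$ is the operator of \cite{CL}, and $\Lambda^{T,R}$ is the tensor product of these operators over the blocks of $M_R$. The point $T$ is taken sufficiently positive. We fix a ray $T=uT_1$ of such points ($u$ large), with $T_1$ regular and dominant. We use two facts \cite[propositions 2.4.3.1 and 2.4.3.2]{CL}.
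\begin{itemize}
\item $\Lambda^T$ maps $\Tc$ continuously to rapidly decreasing functions on $[H]^1$.
\item If $\phi$ and all its derivatives are rapidly decreasing, then $\int_{[H]^1}\Lambda^{uT_1}\phi\to\int_{[H]^1}\phi$ as $u\to\infty$.
\end{itemize}

Let $\psi$ be an automorphic form on $[H]^1$. Put $Z^T(\phi,\psi)=\int_{[H]^1}\psi\,\Lambda^T\phi$. For $X\in\ag_Q^G$ and $k\in K_H$, put
\[
Z_Q^T(\phi,\psi;X,k)=\int_{[M_Q^H]^1}\delta_{Q^H}(e^Xh)^{-1}\,(\psi_{Q^H}\cdot\Lambda^{T,Q}\phi)(e^Xhk)\,dh,
\]
where $[M_Q^H]^1=M_Q^H(F)\bs(H(\A)\cap M_Q(\A)^1)$. This converges, by the first fact applied to one block at a time. We omit $k$ to denote the integral over $K_H$, and we omit $\psi$ when $\psi=1$.

For a composition $\mathbf n$ of $n$, let $\partial_{\mathbf n}$ be the product of the derivatives in $T$ along the simple coroots that lie outside the standard Levi subgroup of type $\mathbf n$. Put $v_{\mathbf n}=\vol(\ag_Q^G/\mathbb Z\Delta_Q^\vee)$ for $Q$ of type $\mathbf n$.

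\begin{lemma}\label{lem:form}
Let $\phi\in\Tc$.
\begin{enumerate}
\item We have
\[
Z^{T+Y}(\phi,\psi)=\sum_{Q\in\F_H}\int_{K_H}\int_{\ag_Q^G}\Gamma_Q(X-T_Q,Y_Q)\,Z_Q^T(\phi,\psi;X,k)\,dX\,dk.
\]
\item Let $y\in H(\A)$ act by right translation. Then $Z^T(y\phi,y\psi)$ is given by the same formula, with $Y_Q$ replaced by $-H_Q(ky^{-1})$.
\item We have $\partial_{\mathbf n}Z^T(\phi,\psi)=v_{\mathbf n}\sum_{Q}Z_Q^T(\phi,\psi;T_Q)$, the sum being over $Q\in\F_H$ of type $\mathbf n$. All derivatives of $Z^T(\phi,\psi)$ in $T$ are continuous linear forms in $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the identity $\hat\tau_{Q'}(X-Y)=\sum_{Q\supset Q'}\epsilon_Q^G\hat\tau_{Q'}^Q(X)\Gamma_Q(X,Y)$ of \cite[\S2]{Ar81} into the definition of $\Lambda^{T+Y}$. Unfold the sum over $Q^H(F)\bs H(F)$ and use the Iwasawa decomposition of $H(\A)$. All integrals converge absolutely, because $\Gamma_Q(\cdot,Y)$ has compact support. This proves 1.

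For 2, replace $x$ by $xy^{-1}$. If $x\in Q'(\A)k$ with $k\in K$, then $H_{Q'}(xy^{-1})=H_{Q'}(x)+H_{Q'}(ky^{-1})$, and the same argument applies.

For 3, the support of $\Gamma_Q(\cdot,Y)$ has diameter $O(\|Y\|)$. So only maximal $Q$ contribute to the first order term in 1. For these, $\Gamma_Q(\cdot,Y)$ is the signed characteristic function of the segment from $0$ to $Y_Q$. This gives the formula when $\mathbf n$ has two parts, and the general case follows by repeating the argument inside $M_Q$. Each further derivative either passes to a smaller parabolic subgroup or differentiates $\phi_Q\psi_{Q^H}\delta_{Q^H}^{-1}$ along $\ag_Q$. This proves the last assertion.
\end{proof}

\subsection{Vanishing of periods}\label{ss:van}

\pg{} Here $\omega$ is a character of $[H]^1$ of the form $|\det h^+|^s|\det h^-|^{s'}$, with $s,s'\in\mathbb C$. All automorphic forms are $K$-finite.

For cusp forms, $\Lambda^T\phi=\phi$. By \cite[propositions 2.1--2.3]{FJ} and \cite{JS90}, the form $Z^T(\cdot,\omega)$ vanishes on a cuspidal representation $\tau$ except possibly in two cases: $p=q$ and $\tau$ is symplectic, or $n=1$ and $\tau$ is trivial.

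\begin{lemma}\label{lem:loc}
Let $(M,\pi)$ have $k\geq2$ factors and let $\la\in i\ag_M^{G,*}$ be generic. Suppose that $I_P(\la)$ carries a non-zero linear form which is $\omega^{-1}$-equivariant under $H(F_v)$ for all finite $v$. Then $p=q$, $k=2$ and $\pi_2\simeq\pi_1^\vee$.
\end{lemma}

\begin{proof}
Let $\pi_v$ be unramified, with Satake parameters $z_1,\dots,z_n$, and let $i(a)$ be the block containing the index $a$. As a representation of $G(F_v)$, $I_P(\la)$ is a sum of quotients of the principal series with parameters $z_aq_v^{-\la_{i(a)}}$.

The group $H(F_v)$ has finitely many orbits on the flag variety. For each orbit there is a basis $(e_a)$ adapted to the flag, and an involution $\iota$ of the indices, such that the involution defining $H$ exchanges $e_a$ and $e_{\iota a}$ if $\iota a\neq a$, and sends $e_a$ to $\pm e_a$ otherwise. The stabilizer contains the torus $\{t:t_a=t_{\iota a}\}$.

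By the geometric lemma \cite{BZ}, for some orbit the inducing character agrees on this torus with a character made of $\omega$ and modular characters. The latter does not depend on $\la$. As $\la$ is generic, $\la_{i(a)}+\la_{i(\iota a)}$ vanishes identically on $\ag_M^{G,*}$ for every $a$. Hence $k=2$, $n_1=n_2$, and $\iota$ exchanges the two blocks. In particular $\iota$ has no fixed point, so $p=q$ and $\omega$ is trivial on the torus.

No root is fixed by $\iota$. The positive roots $\alpha$ with $\iota\alpha>0$ come in pairs, and each pair contributes one root to the stabilizer. The other positive roots add up to zero on the torus. So the modular characters cancel, and $z_az_{\iota a}=1$. Thus $\pi_{2,v}\simeq\pi_{1,v}^\vee$ for almost all $v$, and we conclude by strong multiplicity one \cite{JS81}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\phi=E(\varphi,\la)$ come from a discrete datum above $\chi$. If $Q\in\F_H$ satisfies $\sum_i|m_i|>t(\chi)$, then $Z_Q^T(\phi,\omega;X,k)=0$.
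\end{lemma}

\begin{proof}
We use induction on $n$. By continuity in $\phi$, residues and meromorphic continuation, we may assume that $\pi$ is cuspidal and that $\la$ is generic and imaginary.

Let $Q\neq G$. By (E), $\phi_Q$ is a sum of products of Eisenstein series on the blocks. In each product, some block $i$ contains fewer than $|m_i|$ trivial characters. The induction hypothesis applies to that block.

Let $Q=G$, so that $|p-q|>t(\chi)$. Every proper element of $\F_H$ satisfies the hypothesis of the lemma. By Lemma \ref{lem:form}(2), $Z^T(\cdot,\omega)$ is therefore equivariant on our Eisenstein series. Since $p\neq q$, it vanishes by Lemma \ref{lem:loc} if $M\neq G$, and by the cuspidal case if $M=G$.
\end{proof}

\begin{lemma}\label{lem:speh}
If $\tau$ is neither symplectic nor the trivial character of $GL(1)$, then $Z^T(\cdot,\omega)$ vanishes on $\tau[d]$.
\end{lemma}

\begin{proof}
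We use induction on $d$, the case $d=1$ being known. Let $d\geq2$. By Lemma \ref{lem:count} we may assume $p=q$. If $n=2$, then $\Lambda^T\phi$ transforms under $\A^1\times\A^1\subset H(\A)$ by the non-trivial character $\tau\circ\det$, so its integral is zero. Assume $n\geq4$.

Let $\psi_z$ be an Eisenstein series on the first factor $GL(p)$ of $H$, induced from the character $|\det h_1|^z|h_2|^{-(p-1)z}$ of $GL(p-1)\times GL(1)$. Take $z$ generic and $Q\neq G$. The constant term of $\psi_z$ along $Q^H$ is a sum of terms, each of which is a character $|\det|^s$ on all blocks but one. The function $\phi_Q$ is either zero or, on $M_Q(\A)^1$, a sum of products of forms in representations $\tau[d_i]$ with $d_i<d$ \cite{MW89,JL}. By induction, $Z_Q^T(\phi,\omega\psi_z;X,k)=0$. By Lemma \ref{lem:form}(2), the bilinear form $Z^T(\phi,\omega\psi_z)$ is equivariant.

We claim that this form is zero for generic $z$. Suppose not. Choose a finite place $v$ where $\tau$ is unramified, and put $\Pi=\tau[d]_v$. Reorder the basis of $F^n$ so that the two eigenspaces of $H$ alternate and the last vector belongs to the first factor. Let $\mathcal R_l=GL(l-1)\ltimes U_l$ be the mirabolic subgroup of $GL(l)$. By Frobenius reciprocity, $\Pi$ carries a non-zero linear form equivariant under $\mathcal R_n\cap H$. Its character is $|\det h^+|^{-z}$ times a character independent of $z$.

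The restriction of $\Pi$ to $\mathcal R_n$ is filtered by the representations $(\Phi^+)^{j-1}\Psi^+\Pi^{(j)}$ of \cite{BZ}. As $\Pi$ is a subquotient of a product of $n/d$ characters of $GL(d)$, only $j\leq n/d\leq n-2$ occurs. The non-trivial characters of $U_l$ that are trivial on $U_l\cap H$ form one orbit under $GL(l-1)\cap H$, with stabilizer $\mathcal R_{l-1}\cap H$. So an equivariant form on $\Phi^+\rho$ under $\mathcal R_l\cap H$ gives one on $\rho$ under $\mathcal R_{l-1}\cap H$, up to a modular character.

We thus obtain, for some $j\leq n-2$, a non-zero form on $\Pi^{(j)}$ equivariant under $GL(n-j)\cap H$. Because $n-j\geq2$, its character on the centre of $GL(n-j)$ depends non-trivially on $z$. Because $\Pi^{(j)}$ has finite length, $z$ lies in a countable set. This proves the claim.

The spherical series $\psi_z$ has a non-zero constant residue. Taking that residue gives $Z^T(\phi,\omega)=0$.
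\end{proof}

\subsection{Truncated periods of Eisenstein series}\label{ss:eis}

\pg{Intertwining periods.}\label{S:JS} From now on $p\geq q$, the datum $\chi$ is $H$-tempered, $(M,\pi)\in\Pi(\chi)$ and $\la\in i\ag_M^{G,*}$.

Let $\xi\in\Inv(\pi)$ and $S\in\Pc(L_\xi)$. Let $Q=wSw^{-1}\in\F_H$ have $(p_i,q_i)=(m,0)$ on the block of the trivial representation and $p_i=q_i$ on the others. For generic $\la$, define $J_S(\varphi,\la)$ to be the constant term of the exponential polynomial
\[
T\mapsto Z_Q^T\big(E^S(w^{-1}\cdot,\varphi,\la);0\big).
\]
Let $d_S(\la)$ be the product of the $\la_i-\la_{\xi(i)}$ over the two-element orbits of symplectic type. For all other $S\in\F(M)$, put $J_S=0$ and $d_S=1$. For $R\in\F(M)$, define
\begin{equation}\label{eq:U}
U_R^T(\varphi,\la)=\sum_{S\in\F(M),\ S\subset R}J_S(\varphi,\la)\,\frac{e^{\pr{\la}{T_S^R}}}{\theta_S^R(\la)},\qquad U_R=U_R^0 .
\end{equation}

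\begin{theorem}\label{thm:eis}
The families $U_R$ and $d_SJ_S$ extend to smooth families of continuous linear forms on $i\ag_M^{G,*}$. For every $f$, the functions $U_R[f]$ and $d_SJ_S[f]$ are Schwartz. As $u\to\infty$,
\[
(Z^{uT_1}\circ E)[f]-U_G^{uT_1}[f]\longrightarrow0
\]
in the Schwartz space. The same holds for $\pi\otimes\eta$, with the linear forms composed with $\varphi\mapsto\eta\varphi$, if $\chi\otimes\eta$ is $H$-tempered.
\end{theorem}

The proof occupies the rest of this subsection. Until \S\ref{S:bounds}, $\varphi$ is $K$-finite, and we put $\phi=E(\varphi,\la)$. When $p=q$ we also allow a twist $\omega=|\det h^+/\det h^-|^s$ with $s$ real, so that the arguments apply to blocks. When $p>q$ we take $\omega=1$.

\pg{Exponents.}\label{S:exp} Let $\la$ be generic. If $Q\in\F_H$ has some $m_i<0$, then $\sum|m_i|\geq m+2>t(\chi)$, and $Q$ contributes nothing by Lemma \ref{lem:count}. For the other $Q$, the character $\omega$ is trivial on $A_Q^\infty$, and $\mu_Q$ is a non-positive combination of $\Delta_Q$ by \eqref{eq:mu}. Moreover $\mu_Q=0$ exactly when at most one $m_i$ is non-zero.

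By (E), $Z_Q^T(\phi,\omega;X,k)$ is a linear combination of exponentials $e^{\pr\zeta X}$ with $\zeta=(w\la+w\beta_w)_Q+\mu_Q$. The integral $\int\Gamma_Q(X,Y_Q)e^{\pr\zeta X}dX$ is an exponential polynomial in $Y$ of degree at most $n$, with exponents $\pr{\zeta}{Y_R}$ for $R\supset Q$ \cite[\S2]{Ar81}.

By Lemma \ref{lem:form}(1), $Z^T(\phi,\omega)$ is therefore an exponential polynomial in $T$. Its exponents are affine in $\la$ and are of two kinds:
\begin{itemize}
\item exponents whose real part is independent of $\la$ and negative on the open positive chamber;
\item the \emph{unitary} exponents $\pr\la{T_S}$, for $S\in\F(M)$.
\end{itemize}
The unitary exponents are distinct, because $T_S$ lies in the open chamber of $S$ when $T$ is regular and dominant.

For $Q\neq G$, each $\zeta$ above is non-zero: either its real part is non-zero, or it is a non-zero linear function of $\la$. The corresponding terms in Lemma \ref{lem:form}(2),(3) are $e^{\pr\zeta{T_Q}}$ times functions invariant under the relevant centre, so they have no polynomial part. Hence the polynomial part of $Z^T(\phi,\omega)$ is a constant, and it is equivariant at the finite places. By the lemmas of \S\ref{ss:van}, it vanishes except in the following cases:
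\begin{equation}\label{eq:cases}
\begin{cases}
k=2,\ m=0\text{ and }\pi_2\simeq\pi_1^\vee;\\
k=1,\ m=0\text{ and }\pi\text{ has symplectic type};\\
k=1,\ m=n\text{ and }\pi\text{ is trivial}.
\end{cases}
\end{equation}
For the last line, note that $\pi=1[n]$ gives $m\leq n=t(\chi)\leq m+1$, while $n\equiv m\bmod2$.

\pg{The unitary part.}\label{S:unit} Let $R\in\F(M)$ have type $\mathbf n$. In Lemma \ref{lem:form}(3), collect the terms whose exponent agrees with $\pr\la{T_R}$ on the centre of the standard Levi subgroup of type $\mathbf n$. By (E), their sum is $v_{\mathbf n}e^{\pr\la{T_R}}V_R^T$, where
\[
V_R^T=\sum_QZ_Q^T\big(E^R(w^{-1}\cdot,\varphi,\la),\omega;0\big).
\]
The sum is over the $Q=wRw^{-1}\in\F_H$ with all $m_i\geq0$ and $\mu_Q=0$.

Each term is a finite sum of products of truncated periods of Eisenstein series on the blocks of $R$, twisted by \eqref{eq:mod}. Let $t_i$ be the number of trivial characters in the $i$-th block. The term vanishes unless $t_i\geq m_i$ for all $i$, by Lemma \ref{lem:count}. In that case $t_i\leq m_i+1$. Moreover $s_i=0$ if $m_i\neq0$. So \S\ref{S:exp} applies to every block. By \eqref{eq:cases}, the polynomial part of $V_R^T$ is constant. It vanishes unless $M_R=L_\xi$ with $\xi\in\Inv(\pi)$, and then only the subgroup $Q$ of \S\ref{S:JS} contributes. Thus the polynomial part of $V_R^T$ is $J_R(\varphi,\la)$, with the twist $\omega$ understood.

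Let $c_R(T)$ be the polynomial coefficient of $e^{\pr\la{T_R}}$ in $Z^T(\phi,\omega)$. We have shown that
\[
\partial_{\mathbf n}\big(c_R(T)e^{\pr\la{T_R}}\big)=v_{\mathbf n}J_Re^{\pr\la{T_R}} .
\]
Since $\partial_{\mathbf n}e^{\pr\la{T_R}}=v_{\mathbf n}\theta_R(\la)e^{\pr\la{T_R}}$ and $\theta_R(\la)\neq0$, this forces $c_R=J_R/\theta_R(\la)$. So the unitary part of $Z^T(\phi,\omega)$ is $U_G^T$. Applying $\partial_{\mathbf n}$ to this identity shows that the unitary part of $V_R^T$ is $U_R^T$.

\pg{Smoothness.}\label{S:ode} Put $Z(u)=Z^{uT_1}(\phi,\omega)$ and $z_S(\la)=\pr\la{(T_1)_S}$. Let $a(z)=\prod_{S\in\F(M)}(z-z_S)$. Let $b(z)=\prod_j(z-z_j)^{n+1}$, where the $z_j(\la)$ are the non-unitary exponents evaluated at $T_1$. Their real parts are negative constants. We have $a(\partial_u)b(\partial_u)Z=0$ for generic $\la$, hence for all imaginary $\la$.

The resultant of $a$ and $b$ is bounded away from zero. So $a'a+b'b=1$ for polynomials $a',b'$ whose coefficients are \emph{multipliers}, that is, smooth functions of $\la$ with all derivatives of polynomial growth. Then
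\[
U_G^{uT_1}=(b'b)(\partial_u)Z,\qquad Z-U_G^{uT_1}=(a'a)(\partial_u)Z .
\]
The first function is killed by $a(\partial_u)$ and the second by $b(\partial_u)$. Solve these equations one linear factor at a time, starting from a fixed large $u_0$. By Lemma \ref{lem:form}(3), each function is a finite sum
\begin{equation}\label{eq:shape}
\sum_jg_j(\la,u)\,\ell_j\big(E(\varphi,\la)\big),
\end{equation}
where the $\ell_j$ are fixed continuous linear forms on $\Tc$ and the $g_j(\cdot,u)$ are multipliers. For the second function, each $\la$-derivative of $g_j$ is $O(e^{-cu}(1+\|\la\|)^N)$ for some $c>0$ and $N$.

In particular $U_G^{uT_1}$ is smooth in $\la$ for all real $u$. Apply this to the blocks of $V_R^T$ with $u=0$: it follows that $U_R$ is smooth.

Now consider the blocks of $J_S$. A block with one factor gives a smooth function of $\la$. For a block with two factors, \eqref{eq:U} expresses its constant term as $U_G$ minus two terms of the form $J_{P'}/\theta_{P'}$, with $J_{P'}$ smooth. These two terms vanish unless the factors have symplectic type. Hence $d_SJ_S$ is smooth.

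\pg{End of the proof of Theorem \ref{thm:eis}.}\label{S:bounds} Apply $\prod_{S'\neq S}(\partial_u-z_{S'})$ to $U_G^{uT_1}$ at $u=u_0$. This shows that $J_S\prod_{S'\neq S}(z_S-z_{S'})$ has the form \eqref{eq:shape}. So each of $U_R$ and $d_SJ_S$ is an expression \eqref{eq:shape} divided by a product of non-zero real linear forms in $\la$.

The quotient is smooth for $K$-finite $\varphi$. Divisibility by these linear forms is a closed condition, so by density it holds for all smooth $\varphi$. By Taylor's formula, the quotient is a smooth family of continuous linear forms. A Hilbert-valued Schwartz function that vanishes on a hyperplane remains Schwartz after division by the equation of that hyperplane. The remaining assertions now follow from \eqref{eq:schw} and the estimate for the $g_j$. Multiplication by $\eta$ is continuous on $\Tc$, so the twisted case is the same. \hfill$\square$

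\subsection{A spectral contribution for the symmetric space}\label{ss:A}

\pg{A limit of distributions.} By the identity used to prove \cite[Lemma 6.3]{Ar81},
\[
\frac{e^{\pr\la{T_S^R}}}{\theta_S^R(\la)}=\sum_{S\subset Q\subset R}\frac1{\theta_S^Q(\la)}\int_{\ag_Q^R}\Gamma_Q^R(X,T_Q)e^{\pr\la X}dX .
\]
Hence
\begin{equation}\label{eq:gamma}
U_R^T[f](\la)=\sum_{Q\in\F(M),\ Q\subset R}U_Q[f](\la)\int_{\ag_Q^R}\Gamma_Q^R(X,T_Q)e^{\pr\la X}dX .
\end{equation}
For dominant $T$, $\Gamma_Q^R(\cdot,T_Q)$ is the characteristic function of the set where $\tau_Q^R(X)=1$ and $T_Q^R-X$ is a non-negative combination of $\Delta_Q^{R,\vee}$. It increases to $\tau_Q^R$ along our ray. So $U_R^{uT_1}[f]$ converges to the tempered distribution
\begin{equation}\label{eq:theta}
\Theta_R[f]=\sum_{Q\subset R}U_Q[f](\la)\int_{\ag_Q^R}\tau_Q^R(Y)e^{\pr\la Y}dY .
\end{equation}

\begin{lemma}\label{lem:theta}
$\Theta_R[f]$ is the sum, over $\xi\in\Inv(\pi)$ with $L_\xi\subset M_R$, of the Haar measure of $i(\bb_\xi\oplus\ag_R^{G,*})$ multiplied by the boundary value of $J_{S(\xi,R)}[f]$.
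\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the terms of \eqref{eq:U}. Clear denominators and multiply by the distribution $\lim_{s\to0^+}D(\la+s\varepsilon)^{-1}$. Then \eqref{eq:U} becomes an identity of distributions, with every denominator read as a boundary value.

In the term of $S\in\Pc(L_\xi)$, the factors of $d_S$ and those of $\theta_S^R$ are independent coordinates. In the coordinates $x_\alpha=\pr\la{\alpha^\vee}$, for $\alpha\in\Delta_S^R$, the exponential is $\prod_\alpha e^{uc_\alpha x_\alpha}$ with $c_\alpha>0$. For imaginary $x$ we have
\[
\frac{e^{ux}}{x+0}=\int_{-\infty}^ue^{xy}dy,\qquad\frac{e^{ux}}{x-0}=-\int_u^\infty e^{xy}dy .
\]
As $u\to\infty$, the first tends to the Dirac mass and the second to zero. So only $S=S(\xi,R)$ survives, with the stated limit.
\end{proof}

\pg{Proof of Theorem \ref{thm:A}.} We may assume $f=f_1*f_2^*$. Put $K^0(x,y)=\int_{A_G^\infty}K_{\chi,f}(x,ay)\,da$. Langlands' decomposition reads
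\[
K^0(x,y)=\sum_{(M,\pi)\in\Pi(\chi)}\frac1{|W_\pi|}\int_{i\ag_M^{G,*}}\sum_{\varphi\in\Bc_\pi}E(x,I_P(\la,f_1)\varphi,\la)\overline{E(y,I_P(\la,f_2)\varphi,\la)}\,d\la .
\]
By \eqref{eq:bound} and Sobolev's lemma, continuous linear forms on $\Tc$ may be applied term by term in each variable.

Let $\ell$ be such a form. By \cite[Lemma 2.10.1.1]{BCZ}, the function $y\mapsto\ell(K^0(\cdot,y))$ and all its derivatives are rapidly decreasing. Its integral over $[H]^1$ is therefore the limit of its truncated periods. Theorem \ref{thm:eis} and \eqref{eq:theta} give
\begin{equation}\label{eq:ell}
\int_{[H]^1}\ell\big(K^0(\cdot,y)\big)\,dy=\sum_{(M,\pi)}\frac1{|W_\pi|}\int\big((\ell\circ E)[f_1](\la)\,\big|\,\Theta_G[f_2](\la)\big)\,d\la ,
\end{equation}
where the integral denotes the pairing with a distribution. Take $\ell$ to be evaluation at $x$, and apply Lemma \ref{lem:theta} and \eqref{eq:basis}. \hfill$\square$

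\subsection{Proof of Theorem \ref{thm:C}}\label{ss:C}

\pg{A convolution.}\label{S:conv} Fix $(M,\pi)$. We write $U_R^T$ and $\Theta_R$ for the objects attached to $\pi$ and $f_2$. We write $U_R'^{\,T}$ and $\Theta'_R$ for those attached to $\pi\otimes\eta$ and $f_1$.

Let $\Theta_R^0$ be the product of $\Theta_R$ and the Dirac mass at $\la_R=0$. It is given by \eqref{eq:theta}, with $Y$ running over $\ag_Q^G$. The distributions $\Theta_R^0$ and $\Theta'_R$ are rapidly decreasing, so their convolution
\[
C_R(\nu)=\int\big(\Theta_R'(\la+\nu)\,\big|\,\Theta_R^0(\la)\big)\,d\la
\]
is a well-defined distribution in $\nu$.

\begin{lemma}\label{lem:conv}
On the set of regular $\nu$, $C_R$ is the continuous function $\Jc_{R,\pi}$ of \eqref{eq:JR}.
\end{lemma}

\begin{proof}
Expand both factors by Lemma \ref{lem:theta}. The term $(\xi,\xi')$ is supported where $\nu^R$ lies in $i(\bb_\xi+\bb_{\xi'})=i\ag_M^{L(\xi,\xi'),*}$. This set contains no regular point unless $L(\xi,\xi')=M_R$, which we now assume.

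Consider the graph on $\{1,\dots,k\}$ whose edges are the transpositions of $\xi$ and those of $\xi'$. Its components are the blocks of $R$, and each is a path or a cycle. The lattices of $\bb_\xi$ and $\bb_{\xi'}$ are generated by the differences of basis vectors along the edges. Together they generate the lattice of $\ag_M^{R,*}$. So the convolution is an integral over the fibre described after \eqref{eq:JR}, with Jacobian $1$.

To an edge $e=\{i,j\}$ attach the coordinate $x_e=n_i\la_i$ if it belongs to $\xi$, and $x_e=n_i(\la+\nu^R)_i$ if it belongs to $\xi'$. The possible poles are at $x_e=0$. On a path, $x_e$ is, up to sign, the sum of the $n_a\nu_a^R$ on one side of $e$. On a cycle there is one free variable, and two of the $x_e$ differ, up to signs, by the sum of the $n_a\nu_a^R$ over a proper arc. None of these sums vanishes when $\nu$ is regular. Thus the boundary values have disjoint singular supports in each free variable, and the fibre integral is defined and continuous in $\nu$.
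\end{proof}

\pg{Asymptotics.} For $T=uT_1$ with $u\geq0$, and $\nu\in i\ag_M^{G,*}$, put
\[
F_R(u,\nu)=\int\big(U_R'^{\,T}(\la+\nu)\,\big|\,\Theta_R^0(\la)\big)\,d\la .
\]

\begin{proposition}\label{prop:asym}
There is a continuous function $\widetilde F_R(u,\nu)$ such that:
\begin{enumerate}
\item $F_R-\widetilde F_R=O(u^{-N})$ for every $N$, locally uniformly in $\nu$;
\item $\widetilde F_R(u,0)$ is a polynomial in $u$;
\item for regular $\nu$, $\ \widetilde F_R(u,\nu)=\sum_{S\subset R}\Jc_{S,\pi}(\nu)\,e^{\pr\nu{T_S^R}}\theta_S^R(\nu)^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim\ag_M^R$. Let $Q$ run over the maximal proper elements of $\F(M)$ contained in $R$. The ratio $\kappa_Q=\pr\la{(T_1)_Q^R}/\theta_Q^R(\la)$ does not depend on $\la$. Expanding $(T_1)_S^R$ in simple coroots gives
\begin{equation}\label{eq:der}
\frac d{du}\,\frac{e^{\pr\la{T_S^R}}}{\theta_S^R(\la)}=\sum_{Q\supset S}\kappa_Q\,e^{\pr\la{T_Q^R}}\,\frac{e^{\pr\la{T_S^Q}}}{\theta_S^Q(\la)} .
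\end{equation}
Hence $\partial_uF_R=\sum_Q\kappa_Qe^{\pr\nu{T_Q^R}}G_Q$, where $G_Q=\int(e^{\pr\la{T_Q^R}}U_Q'^{\,T}(\la+\nu)\,|\,\Theta_R^0(\la))\,d\la$. By \eqref{eq:gamma} and \eqref{eq:theta},
\[
G_Q=\sum_{Q_1\subset Q,\ Q_2\subset R}\int_{\ag_{Q_1}^Q}\int_{\ag_{Q_2}^G}\Gamma_{Q_1}^Q(X,T_{Q_1})\,\tau_{Q_2}^R(Y)\,e^{\pr\nu X}\,\Psi_{Q_1,Q_2}(X+T_Q^R-Y,\nu)\,dY\,dX .
\]
Here $\Psi_{Q_1,Q_2}(X,\nu)=\int(U'_{Q_1}(\la+\nu)\,|\,U_{Q_2}(\la))e^{\pr\la X}d\la$ is Schwartz in $X$, locally uniformly in $\nu$.

Suppose that $\Gamma_{Q_1}^Q(X,T_{Q_1})=1$. Then $T_{Q_1}^R-(X+T_Q^R)$ is a non-negative combination of $\Delta_{Q_1}^{Q,\vee}$. Distinct simple roots and coroots pair non-positively. So every root of $A_M$ in $M_R\cap N_Q$ is at least $cu$ on $X+T_Q^R$, for a constant $c>0$.

For a small constant $c'>0$, these roots are still positive at every $Y$ within distance $c'u$ of $X+T_Q^R$. For such $Y\in\ag_{Q_2}^G$, we have $\tau_{Q_2}^R(Y)=0$ if $Q_2\not\subset Q$, and $\tau_{Q_2}^R(Y)=\tau_{Q_2}^Q(Y)$ if $Q_2\subset Q$. Make this replacement for all $Y$. The error is $O(u^{-N})$, since $\Psi$ decays rapidly and $X$ ranges over a set of polynomial volume. Translating $Y$ by $T_Q^R$ then gives $G_Q=F_Q+O(u^{-N})$.

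By induction, the function
\[
\varrho=\partial_uF_R-\sum_Q\kappa_Qe^{\pr\nu{T_Q^R}}\widetilde F_Q
\]
is continuous and $O(u^{-N})$ for every $N$. Put $\widetilde F_R=F_R+\int_u^\infty\varrho$. Assertion 1 holds, and $\partial_u\widetilde F_R=\sum_Q\kappa_Qe^{\pr\nu{T_Q^R}}\widetilde F_Q$. This gives assertion 2. By \eqref{eq:der}, it also gives assertion 3, except that the term $S=R$ is some function $a(\nu)$, continuous on the regular set.

To identify $a$, integrate against a smooth function of $\nu$ with compact support in the regular set, and let $u\to\infty$. The terms $S\neq R$ tend to zero by the Riemann--Lebesgue lemma. On the other hand, $F_R(u,\cdot)$ tends to $C_R$ as a distribution, since $U_R'^{\,T}\to\Theta_R'$. So $a=\Jc_{R,\pi}$ by Lemma \ref{lem:conv}.
\end{proof}

\pg{Conclusion.} Apply \eqref{eq:ell} with $\ell(\phi)=Z^T(\eta\phi)$. Its left side is the absolutely convergent double integral in \eqref{eq:CL}. By Theorem \ref{thm:eis} and Proposition \ref{prop:asym},
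\[
J_\chi^{uT_1}(\eta,f)=\sum_{(M,\pi)}\frac1{|W_\pi|}\widetilde F_G(u,0)+o(1).
\]
Choose $T_1$ so that no non-zero exponent of $J_\chi^T(\eta,f)$ vanishes at $T_1$. An exponential polynomial in $u$ that tends to zero has no polynomial part. Therefore $J_\chi(\eta,f)=\sum_{(M,\pi)}|W_\pi|^{-1}\widetilde F_G(0,0)$. Finally, $\widetilde F_G(0,0)=\lim_{\nu\to0}\widetilde F_G(0,\nu)$, and assertion 3 of the proposition gives the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:B}

\pg{Functional equations.} Under the hypotheses of the theorem, no two-element orbit of an involution in $\Inv(\pi)$ has symplectic type. So $d_S=1$ and all the $J_S$ are smooth.

Let $S,S'\in\Pc(L_\xi)$ be adjacent, and let $R$ be the parabolic subgroup that they generate. Their common wall is the hyperplane where the means of $\la$ over two blocks $A_1,A_2$ agree. A term $S''$ of $U_R$ can have a pole along this wall only if $A_1$ and $A_2$ are blocks of $S''$. If $S''\neq S,S'$, then $S''$ also splits a two-element orbit of $\xi$, and so $J_{S''}=0$.

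Since $U_R$ is smooth, the residues of the terms $S$ and $S'$ cancel. This says that $J_S=J_{S'}$ on the wall. All the walls contain $i\bb_\xi$, so $J_\xi$ is well defined. The same argument applies to $J^\eta_{\xi'}$.

\pg{The limit.} Let $L=L(\xi,\xi')$, $R\in\Pc(L)$, and let $S\in\Pc(L_{\xi'})$ be contained in $R$. Choose $P_R\in\Pc(M)$ inside $S$. For $\mu\in i\bb_{\xi'}$ and $\nu\in i\ag_L^{G,*}$, the definition of $E^S$ gives
\[
E^S(g,\varphi,\mu+\nu)=e^{\pr\nu{H_S(g)}}E^S\big(g,M_{P_R|P}(\mu)^{-1}M_{P_R|P}(\mu+\nu)\varphi,\mu\big).
\]
The period $J_S$ only involves points with $H_S(g)=0$. Hence
\[
J_S^\eta(\varphi,\mu+\nu)=J^\eta_{\xi'}\big(M_{P_R|P}(\mu)^{-1}M_{P_R|P}(\mu+\nu)\varphi,\mu\big).
\]
The operators on the right form Arthur's $(G,L)$-family. It follows that
\[
\sum_{R\in\Pc(L)}\theta_R(\nu)^{-1}J^\eta_{S(\xi',R)}[f_1](\mu+\nu)
\]
is smooth in $(\mu,\nu)$. By Theorem \ref{thm:eis} and division by linear forms, it is Schwartz. At $\nu=0$ its coordinates are $J^\eta_{\xi'}(\Mc_L(P,\mu)I_P(\mu,f_1)\varphi,\mu)$.

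In Theorem \ref{thm:C}, group the terms by the pair $(\xi,\xi')$. The second factor of the integrand in \eqref{eq:JR} is $J_\xi[f_2]$, whatever $R$ is. The domain of integration does not depend on $R\in\Pc(L)$ either, and it tends to $i(\bb_\xi\cap\bb_{\xi'})$ as $\nu\to0$. By dominated convergence, each group has a limit. By \eqref{eq:basis}, that limit is the integral in Theorem \ref{thm:B}. \hfill$\square$

\pg{Proof of Corollary \ref{cor}.} The given $\pi$ is the only discrete datum above $\chi$ with $\Inv(\pi)\neq\emptyset$. For it, $\Inv(\pi)=\{1\}$ and $W_\pi=\{1\}$. So Theorem \ref{thm:B} has the single term stated.

Let $Q=wPw^{-1}$ be as in \S\ref{S:JS}. Truncation does not change cusp forms. On $GL(m)$, the function $\Lambda^T1$ is the characteristic function of a compact set which exhausts $[GL(m)]^1$ as $T$ grows. Therefore
\begin{equation}\label{eq:closed}
J_P(\varphi)=\int_{A_Q^\infty M_Q^H(F)N_Q^H(\A)\bs H(\A)}\varphi(w^{-1}h)\,dh ,
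\end{equation}
and this integral converges absolutely.

By \eqref{eq:mod}, the period on the block of $\sigma_i$ is the Friedberg--Jacquet zeta integral at $s=(m+1)/2$. For $m\geq1$ we have $L((m+1)/2,\sigma_i)\neq0$, so this period is non-zero by \cite[theorem 4.1]{FJ}. Choose $\varphi$ such that the inner integral over $[M_Q^H]^1$ is non-zero at the identity. Multiply $\varphi$ by a smooth non-negative function on $P(\A)\bs G(\A)$ that is supported near the class of $w^{-1}$ and non-zero there. The integral over $K_H$ is then non-zero. \hfill$\square$

\end{document}
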